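\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pb}{Problem}
\numberwithin{equation}{section}

\title{Sharp Brittleness and a Stability Condition\\ for Bayesian Inference Under Finite Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
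The Main Brittleness Theorem of Owhadi, Scovel and Sullivan gives conditions under which priors with prescribed marginals produce the most extreme posterior values possible. We replace these conditions by a necessary and sufficient one, and determine the distance from brittleness within a factor of $4$. We then answer their question of a missing stability condition for the central example of the theory: the first $k$ moments of a distribution on $[0,1]$ have a uniform prior, and its mean is estimated from $n$ observations that occupy $j$ disjoint cells of radius $\delta$. Let $p$ be the prior probability that the moments force positive mass into all $j$ cells, and let $\varrho=p^{1/(k+n+1)}$. As $\delta\to0$, with no restriction on $k$, $n$ or the data, the range of posterior values tends to $[0,1]$ if and only if $\varrho\to0$, and its length tends to zero if and only if $\varrho\to1$. For fixed data, the distance from brittleness is zero when $2j>k$, and has exact order $\delta^{(j+2)/(k+n+1)}$ otherwise. For one observation this improves the known exponent $1/(2k+1)$ to the optimal $3/(k+2)$.
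\end{abstract}

\tableofcontents

\section{Introduction}

A prior on an infinite-dimensional space is usually known only through finitely many of its features. Bayesian sensitivity analysis asks how much posterior conclusions vary among the priors that share these features. Owhadi, Scovel and Sullivan \cite{OSS,OSSreview} found that they can vary as much as the quantity of interest itself. They called this \emph{brittleness}, and asked whether it is controlled by a stability condition resembling the CFL condition of numerical analysis. The present paper
\begin{enumerate}
\item turns their Main Brittleness Theorem \cite[Thm.~4.13]{OSS} into an equivalence, with two-sided quantitative bounds; and
\item finds the optimal rate of brittleness, and a necessary and sufficient stability condition, when the first $k$ Hausdorff moments have a uniform prior.
\end{enumerate}
The following problem shows the kind of question that can now be answered.

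\begin{pb}\label{pb:1}
An instrument reports which of $100$ equal open subintervals of $[0,1]$ contains each observation, and all $100$ readings have occurred. Several statisticians agree that the first $k$ moments of the sampling distribution are a priori uniformly distributed. Must their posterior estimates of the mean come close as the data accumulate?
\end{pb}

If $k\le199$, their estimates may lie anywhere in $(0,1)$, for every sample size. If $k\ge200$, they are asymptotically within the rounding error of the sample mean.

\subsection{The General Question and Earlier Work}

The main hypothesis of \cite[Thm.~4.13]{OSS} is that almost every value of the features is compatible with an arbitrarily small likelihood. Let $p$ be the prior probability of the values for which this fails. That theorem concerns $p=0$, and the general question is what happens when $p>0$.

The closest earlier work is by Owhadi and Scovel \cite[Sec.~3]{OS}, who proved a one-sided quantitative version of the theorem. For uniformly distributed moments and one observation at resolution $\delta$, they deduced that the least upper bound $U$ on posterior values of the mean satisfies
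\begin{equation}\label{eq:old}
1-U\le 4e\,(2k\delta/e)^{1/(2k+1)} .
\end{equation}
We know of no later improvement of \eqref{eq:old} and no converse to it. Local stability estimates, such as those of Sprungk \cite{Sprungk} and Cvetkovi\'c and Lie \cite{CL}, address a different question: they bound the effect of a small perturbation of a given prior or likelihood, with constants that depend on the evidence.

\subsection{Example of the Optimal Rate}

Take one observation at a fixed point of $(0,1)$ and let $k\ge2$. Theorem~\ref{thm:rate} gives
\[
4U(1-U)=e^{O((\log k)/k)}\,\delta^{3/(k+2)},
\]
uniformly in $k$ and in all small $\delta$. Thus the exponent in \eqref{eq:old} can be raised to $3/(k+2)$, and no further. If $k\to\infty$ and $\delta=e^{-ak}$ with $a>0$, then $U\to\frac12+\frac12\sqrt{1-e^{-3a}}$. This describes the whole passage from the prior value $\frac12$ to the extreme value $1$.

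\subsection{Example of the Stability Condition}

Let the subintervals in Problem~\ref{pb:1} have length $h\to0$. Theorem~\ref{thm:mesh} shows that $kh$ plays the role of a Courant number with two critical values. If $kh<2$, no sample size helps. If $kh$ stays strictly between $2$ and $\pi$, stability holds exactly when $n\gg k^2$. For a fixed value of $kh$ above $\pi$, it holds exactly when $n\gg k$. The second constant comes from the arcsine law, as does the rule of $\pi$ points per wavelength for spectral methods \cite{GO}.

\subsection{Structure of the Paper and Main Results}

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:general} gives the sharp form of the brittleness theorem. Section~\ref{sec:stability} contains the main result, Theorem~\ref{thm:main}, and the theorems behind the two examples. Section~\ref{sec:tools} states the estimates on the moment space that they use, and Section~\ref{sec:concl} discusses their scope. Proofs are in Section~\ref{sec:proofs}. The classical facts (A1)--(A5) quoted in the proofs are listed in Section~\ref{sec:app}.

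\section{General Set-Up}\label{sec:setup}

\subsection{Notation and Conventions}

We write $\cM(\mathcal Y)$ for the Borel probability measures on $\mathcal Y$, and $(u)_n:=u(u+1)\cdots(u+n-1)$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. In arguments about a sequence of models they may depend on the sequence.

\subsection{Priors Specified by Marginals}

We use the framework of \cite{OSS}. Let $\cA$ be a Suslin space and $\mathcal Q$ a separable metrizable space. Let $\Psi\colon\cA\to\mathcal Q$ be measurable, and let $\Phi\colon\cA\to\R$ be bounded and measurable, with supremum $\cU(\cA)$ and infimum $\mathcal L(\cA)$. Let $\mathfrak Q\subseteq\cM(\mathcal Q)$ consist of measures with support in $\Psi(\cA)$. The admissible priors are
\[
\Psi^{-1}\mathfrak Q:=\{\pi\in\cM(\cA)\mid\Psi\pi\in\mathfrak Q\}.
\]
Given a measurable data map $\mathbb D$ and an observed event $B$, write $D(\mu):=\mathbb D(\mu)[B]$ for the likelihood. The posterior value under $\pi$ is $\E_\pi[\Phi D]/\E_\pi[D]$. Its supremum and infimum over the admissible priors with $\E_\pi[D]>0$, which we assume to exist, are $\cU(\Psi^{-1}\mathfrak Q|B)$ and $\mathcal L(\Psi^{-1}\mathfrak Q|B)$.

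Suprema of measurable functions over the fibres of $\Psi$ are universally measurable \cite[Lem.~3.10]{OSS}, and \cite[Thm.~4.11]{OSS} states that
\begin{equation}\label{eq:nested}
\cU(\Psi^{-1}\mathfrak Q|B)=\sup\Big\{v\in\R\ \Big|\ \sup_{\Q\in\mathfrak Q}\E_{q\sim\Q}\Big[\sup_{\Psi^{-1}(q)}(\Phi-v)D\Big]>0\Big\}.
\end{equation}
Put $g:=\cU(\cA)-\Phi$. The \emph{distance from brittleness} is $G:=\cU(\cA)-\cU(\Psi^{-1}\mathfrak Q|B)$. Let $D^-(q)$ and $D^+(q)$ be the infimum and supremum of $D$ on $\Psi^{-1}(q)$. For $\Q\in\mathfrak Q$ define
\begin{gather*}
p:=\Q[D^->0],\qquad Z^\pm:=\E_\Q[D^\pm],\\
\ell_\Q:=\E_{q\sim\Q}\Big[\inf_{\Psi^{-1}(q)}gD\Big],\qquad
r_\Q(\e):=\E_{q\sim\Q}\Big[\sup_{\Psi^{-1}(q)}D\,1_{\{g\le\e\}}\Big].
\end{gather*}
We drop the subscript when $\mathfrak Q=\{\Q\}$.

\subsection{The Moment Model}\label{sec:model}

The \emph{moment model} is the example studied in \cite{OS}. Here $\cA=\cM([0,1])$, $\Psi(\mu)=(q_1,\dots,q_k)$ with $q_i=\int t^i\,d\mu$, and $\Phi(\mu)=q_1$. The set $\mathfrak Q$ consists of the uniform distribution $\Q$ on $\Psi(\cA)$. We abbreviate the optimal posterior bounds to $U$ and $L$, so that $G=1-U$.

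The data are $n$ independent rounded observations. They occupy $j$ pairwise disjoint \emph{cells}
\[
B_i=(x_i-\delta,x_i+\delta)\subseteq(0,1),\qquad x_1<\dots<x_j,\qquad 0<\delta\le\tfrac14,
\]
with $n_i\ge1$ observations in $B_i$. Thus $D(\mu)=\prod_i\mu(B_i)^{n_i}$, whose maximum is $H:=\prod_i(n_i/n)^{n_i}$. Let $a_i:=x_i-\delta$, let $\bar x:=\sum_in_ix_i/n$, and let $\alpha\ge0$ be the distance from $\bigcup_iB_i$ to $\{0,1\}$.

The fibres of $\Psi$ are compact and $D$ is lower semicontinuous. Hence $p$ is the probability that \emph{every} measure with moments $q\sim\Q$ charges \emph{every} cell. In particular $p$ does not depend on the $n_i$. Define
\[
\kappa:=k+n+1,\qquad \varrho:=p^{1/\kappa}.
\]

\section{Sharp Bounds on the Posterior Value}\label{sec:general}

\begin{thm}[Characterization of Brittleness]\label{thm:iff}
Interpret a ratio with zero denominator as $+\infty$. Then
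\begin{equation}\label{eq:gap}
G\le\inf_{\Q\in\mathfrak Q,\ \e>0}\Big(\e+\frac{\ell_\Q}{r_\Q(\e)}\Big)\le4G .
\end{equation}
Hence $\cU(\Psi^{-1}\mathfrak Q|B)=\cU(\cA)$ if and only if $\inf_{\Q\in\mathfrak Q}\ell_\Q/r_\Q(\e)=0$ for every $\e>0$.
\end{thm}

The two hypotheses of \cite[Thm.~4.13]{OSS} imply $\ell_\Q=0$ and $r_\Q(\e)>0$ respectively, so that theorem is a special case. For generalized moments, $G$ can be bounded in terms of $p$ alone.

\begin{thm}\label{thm:affine}
Let $\mathcal X$ be Polish and let $\cA\subseteq\cM(\mathcal X)$ be convex. Let $\Phi$ and $\Psi\colon\cA\to\R^k$ be affine, with $\Psi(\cA)$ compact and of positive volume. Let $\mathfrak Q$ consist of the uniform distribution on $\Psi(\cA)$, and let $\mathbb D(\mu)=\mu^n$. Then, for every observed Borel set $B\subseteq\mathcal X^n$,
\[
G\le3\big(\cU(\cA)-\mathcal L(\cA)\big)\,p^{1/(k+n+1)} .
\]
\end{thm}

\section{The Stability Condition}\label{sec:stability}

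From now on we work in the moment model. Our main result shows that Theorem~\ref{thm:affine} is sharp, with constants independent of $k$, $n$ and $\delta$, and that the same number $\varrho$ decides stability.

\begin{thm}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] The conditions $(L,U)=(0,1)$, $p=0$ and $2j>k$ are equivalent.
\item[(b)] For all $k$, $n$, $\delta$ and all data,
\[
c\alpha\varrho\le1-U\le3\varrho,\qquad c\alpha\varrho\le L\le3\varrho,\qquad 1-(U-L)\ge c\varrho^4 .
\]
Hence, along any sequence of moment models, $U-L\to1$ if and only if $\varrho\to0$.
\item[(c)] Along any sequence of moment models with $\delta\to0$,
\begin{equation}\label{eq:CFL}
U-L\to0\quad\Longleftrightarrow\quad\varrho\to1,\quad\text{that is,}\quad\log(1/p)=o(k+n).
\end{equation}
When this holds, both $U$ and $L$ equal $q^*+o(1)$, where $q^*:=\dfrac{k/2+n\bar x}{k+n}$.
\end{enumerate}
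\end{thm}

\begin{rmk}
By Theorem~\ref{thm:iff}, statement (a) depends only on the null sets of $\Q$. It therefore also applies to \cite[Ex.~4.16]{OSS}, where brittleness was obtained for $j\ge k+2$. The value $q^*$ shows that in the stable regime the prior acts like $k$ observations of mean $\frac12$. This agrees with the concentration of random moments around those of the arcsine law, at speed $k$ \cite{CKS,GL}.
\end{rmk}

The next two theorems make the condition explicit.

\begin{thm}[Optimal Rate]\label{thm:rate}\leavevmode
\begin{enumerate}
\item[(a)] For all $k$, $n$, $\delta$ and all data, $\max(L,1-U)\le C(j\delta)^{(j+2)/(k+n+1)}$.
\item[(b)] Fix the points $x_i\in(0,1)$ and the multiplicities $n_i$. There are $C,\delta_0>0$, depending only on them, such that for all $k\ge2j$ and $\delta\le\delta_0$,
\[
k^{-C/k}\,\delta^{\frac{j+2}{k+n+1}}\le4U(1-U)\le k^{C/k}\,\delta^{\frac{j+2}{k+n+1}} .
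\]
The same holds for $L$. In particular, for fixed $k\geq 2j$, both $1-U$ and $L$ have exact order $\delta^{(j+2)/(k+n+1)}$ as $\delta\to0$.
\end{enumerate}
\end{thm}

\begin{rmk}
The bound \eqref{eq:old} also allows the single observed ball to contain an endpoint, say $0$. Measures on $[2\delta,1]$ then avoid it, and their moments fill a fraction $(1-2\delta)^{k(k+1)/2}$ of the moment space. So Theorem~\ref{thm:affine} gives $1-U\le3(k(k+1)\delta)^{1/(k+2)}$, which again improves the exponent for $k\ge2$.
\end{rmk}

\begin{thm}[Rounding to a Mesh]\label{thm:mesh}
Let $h=1/j$ and $B_i=((i-1)h,ih)$ for $i=1,\dots,j$, with arbitrary $n_i\ge1$. Suppose that $h\to0$ and $kh\to\chi<\infty$.
\begin{enumerate}
\item[(a)] If $\chi<2$, then eventually $(L,U)=(0,1)$.
\item[(b)] If $2<\chi<\pi$, then $\log(1/p)\asymp k^2$. Hence $U-L\to0$ if and only if $n/k^2\to\infty$, and $U-L\to1$ if and only if $n/k^2\to0$.
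\item[(c)] If $\chi>\pi$, then $\log(1/p)\asymp k$. Hence $U-L\to0$ if and only if $n/k\to\infty$, and always $\limsup(U-L)<1$.
\end{enumerate}
\end{thm}

\begin{rmk}
For fixed $k\ge2j$ and fixed cells, inequality \eqref{eq:pinsker} below shows that $U$ and $L$ are within $\delta+o(1)$ of $\bar x$ as $n\to\infty$. Together with Theorem~\ref{thm:main}(a), this solves Problem~\ref{pb:1}. It also shows that the uniformity in $n$ stated in \cite[Prop.~1.3]{OSS} does not extend to data that keep falling into at most $k/2$ cells.
\end{rmk}

\section{Estimates on the Moment Space}\label{sec:tools}

\subsection{Canonical Coordinates}

A \emph{configuration} consists of a set $e\subseteq\{0,1\}$ and \emph{nodes} $t\in(0,1)^s$, with $|e|+2s=k$. There are two choices of $e$. To a configuration we attach the polynomial of degree $k$ given on $[0,1]$ by
\[
P(z):=4^k\prod_{y\in e}|z-y|\prod_{l=1}^s(z-t_l)^2 .
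\]
Let $\zeta$ count the $k$ zeros of $P$ with multiplicity, and put $\zeta_i:=\zeta(B_i)$. Let $V_k$ be the volume of $\Psi(\cA)$ and $\Delta(t):=\prod_{l<l'}|t_l-t_{l'}|$. Let $\lambda$ be the measure on configurations that has, for each $e$, the Lebesgue density
\begin{equation}\label{eq:J}
J(t):=\frac{\Delta(t)^4\prod_{y\in e}\prod_l(t_l-y)^2}{4^k\,s!\,k!\,V_k}.
\end{equation}
Given a configuration and $z\in[0,1]$, take independent Gamma variables of scale $1$: $w_l$ of shape $2$, and $w_z$ and $w_y$ of shape $1$. Put
\[
\sigma:=\sum_{y\in e}w_y\delta_y+\sum_lw_l\delta_{t_l},\qquad\mu_z:=w_z\delta_z+\sigma .
\]
We extend $D$ to finite measures by the same formula. We write $D^\pm(\mu)$ for its extremes over the measures that share the moments of orders $0,\dots,k$ with $\mu$. These functions are homogeneous of degree $n$. Put $\widetilde Z^\pm:=(k+1)_nZ^\pm$.

\begin{lem}\label{lem:coord}
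For each $z\in[0,1]$, $P(z)\,d\lambda$ is a probability measure. Let $\P_z$ be the resulting joint law of the configuration and the weights. Under $\P_z$, the mass $|\mu_z|$ is Gamma of shape $k+1$, and $\Psi(\mu_z/|\mu_z|)$ is independent of it and has law $\Q$. Consequently $\widetilde Z^\pm=\E_z[D^\pm(\mu_z)]$. For every finite measure $\xi$ on $[0,1]$,
\begin{equation}\label{eq:shift}
\widetilde Z^+\ge e^{-|\xi|}\,\E_0[D^+(\mu_0+\xi)] .
\end{equation}
Moreover $J\le C^k$, and for $k\ge2$ the total mass of $\lambda$ lies in $[1/(4k),1]$.
\end{lem}

These coordinates are not new. The Jacobian goes back to Karlin and Shapley \cite{KSh}, and the free point $z$ was exploited in \cite{OS}. For the description by Jacobi ensembles and Dirichlet weights, see \cite{KN,GR}.

\subsection{The Smallest Evidence}

Let $\cH$ be the set of configurations with a node in every cell, and define
\[
\Lambda:=\lambda(\cH),\qquad W:=\prod_i(\zeta_i)_{n_i},\qquad\beta:=\delta^2\min_i\prod_{i'\ne i}(x_i-x_{i'})^2 .
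\]
Note that $W$ is the expectation of $D(\sigma)$ over the weights, and that it vanishes off $\cH$.

\begin{prop}\label{prop:evidence}
For every $z\in[0,1]$ outside the cells,
\begin{equation}\label{eq:up}
p\le\int_\cH P(z)\,d\lambda,\qquad\widetilde Z^-\le\int_\cH WP(z)\,d\lambda .
\end{equation}
If $2j\le k$, there is $\cG\subseteq\cH$ with $\lambda(\cG)\ge\Lambda/2$ such that, with $\omega_0:=\kappa^{-C}4^{-j}(\alpha+\delta)^2\beta$,
\begin{equation}\label{eq:low}
p\ge\omega_0\Lambda,\qquad\widetilde Z^-\ge(k+1)_n\,\ell\ge\omega_0\int_\cG W\,d\lambda .
\end{equation}
\end{prop}

\begin{prop}\label{prop:dense}
Along a sequence with $k\to\infty$ and $\liminf j/\kappa>0$, eventually $p\le e^{-ck}$ and $Z^-\le e^{-ck}Z^+$.
\end{prop}

\subsection{Distribution of the Nodes}

Let $\nu$ be the arcsine law, with density $1/(\pi\sqrt{t(1-t)})$. Write $t_l=\sin^2(\theta_l/2)$ with $\theta_l\in(0,\pi)$, and put
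\[
c_m:=\sum_l\cos m\theta_l,\qquad\cE:=\sum_{m\ge1}e^{-m/k}c_m^2/m .
\]
The next lemma uses the regularization of the logarithmic energy familiar from the theory of log-gases; see \cite{BGK,Serfaty}.

\begin{lem}\label{lem:energy}
We have $\int e^{2\cE}d\lambda\le C^k$. Let $b\ge1$ and $1\le N\le k$ be integers. If $E$ is a union of at most $b$ intervals, then
\begin{equation}\label{eq:disc}
|\zeta(E)-k\nu(E)|\le C\big(k\sqrt{b/N}+\sqrt{N\cE}\big).
\end{equation}
If $P^\flat$ is obtained from $P$ by removing $b$ of the factors $16(z-t_l)^2$, then on $[0,1]$
\begin{equation}\label{eq:sup}
\log P^\flat\le k/N+C(b+\sqrt\cE)\log(2N).
\end{equation}
\end{lem}

\section{Conclusions and Further Developments}\label{sec:concl}

In the moment model, stability is decided by comparing two amounts of information. One is $\log(1/p)$, the cost of finding moments that cannot avoid the data. The other is the number $k+n$ of moments and observations. Learning and robustness are compatible here: if \eqref{eq:CFL} holds and $n\gg k$, then every admissible prior returns the sample mean in the limit.

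Theorems~\ref{thm:iff} and \ref{thm:affine} are general. The results of Section~\ref{sec:stability} use the structure of moments on an interval and the disjointness of the cells. We have not treated several dimensions, overlapping cells, the metric neighbourhoods of \cite[Sec.~6]{OSS}, or the size of $p$ at the critical values $\chi=2$ and $\chi=\pi$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:iff}}

For $\e,\tau>0$, on every fibre of $\Psi$,
\[
\sup\,(\e+\tau-g)D\ \ge\ \tau\sup D1_{\{g\le\e\}}-\inf gD .
\]
Indeed, the left side is always at least $-\inf gD$, and it is at least the first term on the right when that term is positive. The expectation of the right side is positive if $\tau>\ell_\Q/r_\Q(\e)$, and then \eqref{eq:nested} gives $G\le\e+\tau$.

Conversely, let $\gamma>G$ and $\eta>0$. Choose an admissible $\pi$ with $\E_\pi[gD]<\gamma\E_\pi[D]$, and put $\Q=\Psi\pi$. By Markov's inequality, the posterior probability of $\{g\le(1+\eta)\gamma\}$ is at least $\eta/(1+\eta)$. Hence $0<\E_\pi[D]\le(1+1/\eta)\,r_\Q((1+\eta)\gamma)$. Since $\ell_\Q\le\E_\pi[gD]$,
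\begin{equation}\label{eq:markov}
\ell_\Q\le(1+1/\eta)\,\gamma\,r_\Q\big((1+\eta)\gamma\big).
\end{equation}
Taking $\eta=1$ and $\e=2\gamma$ bounds the infimum in \eqref{eq:gap} by $4\gamma$. The last assertion follows because $r_\Q$ is nondecreasing. \qed

\subsection{Proof of Theorem \ref{thm:affine}}

We may assume that $\cU(\cA)-\mathcal L(\cA)=1$ and $p^{1/(k+n+1)}<\frac12$. Let $H=\sup D$, so that $\ell\le pH$. Fix $w\in(p^{1/(k+n+1)},\frac12)$ and $\e\in(0,1)$. Choose $\mu_1,\mu_2\in\cA$ with $g(\mu_1)\le\e$ and $D(\mu_2)\ge(1-\e)H$. The measures
\[
(1-2w)\mu_1+w\mu_2+w\mu,\qquad\mu\in\cA,
\]
satisfy $g\le\e+2w$ and $D\ge(1-\e)w^nH$. Their images under $\Psi$ fill a set of probability $w^k$. Hence $r(\e+2w)\ge(1-\e)w^{k+n}H$. Apply \eqref{eq:gap} and let $\e\to0$ to obtain $G\le2w+p/w^{k+n}\le3w$. \qed

\subsection{Proof of Lemma \ref{lem:coord}}

Let $\Gamma(t)=(1,t,\dots,t^k)$. From an interior point $q$ of the moment cone, subtract the largest multiple of $\Gamma(z)$ that leaves it in the cone. By (A1), the remainder has a unique representing measure $\sigma$, of index at most $k/2$. The points for which the index is smaller, or for which $z$ is an atom of $\sigma$, depend on at most $k$ parameters and form a null set. Conversely, if $P(z)>0$, then $\int P\,d\mu_z=w_zP(z)$ shows that $w_z$ is the largest multiple that can be subtracted from the moments of $\mu_z$.

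Up to null sets, the map from $(e,t,w)$ to the moments of $\mu_z$ is therefore onto the cone, and one-to-one apart from the $s!$ orderings of the nodes. Its Jacobian has columns $\Gamma(z)$, $\Gamma(y)$, $\Gamma(t_l)$ and $w_l\Gamma'(t_l)$. By the confluent Vandermonde formula, its absolute determinant is
\[
4^{-k}P(z)\,\Delta(t)^4\prod_{y\in e}\prod_l(t_l-y)^2\prod_lw_l .
\]
Thus $\P_z$ is the pull-back of the probability density $e^{-q_0}/(k!V_k)$ on the cone. This proves the distributional statements. Translating the cone into itself by the moments of $\xi$ gives \eqref{eq:shift}.

By (A3) and Stirling's formula,
\begin{equation}\label{eq:norm}
c^kk^k2^{-k^2}\le4^ks!\,k!\,V_k\le C^kk^k2^{-k^2}.
\end{equation}
Write the Vandermonde determinant in the basis of monic Chebyshev polynomials and apply Hadamard's inequality. By (A4),
\begin{equation}\label{eq:had}
\Delta(t)^2\le s^s4^s4^{-s(s-1)}\le C^kk^{k/2}2^{-k^2/2}.
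\end{equation}
Hence $J\le C^k$.

Integrating $\int P(z)\,d\lambda=1$ over $z$ and using $\int_0^1P\ge1$ from (A4) shows that the mass of $\lambda$ is at most $1$. The same identity, in dimension $k-1$ and at $z=0$, evaluates the mass of the component with $0\in e$. It equals $V_{k-1}/(4^kkV_k)\ge1/(4k)$. \qed

\subsection{Proof of Proposition \ref{prop:evidence}}

If $z$ is outside the cells, then $D^-(\mu_z)\le D(\mu_z)=D(\sigma)$, which gives \eqref{eq:up}. For \eqref{eq:low}, we show that when $w_z$ is small, every measure with the moments of $\mu_z$ keeps almost all of each weight $w_l$ near $t_l$.

\paragraph{Step 1: good configurations.}
Put $R_l(z):=P(z)/(z-t_l)^2$. Let $d_l$ be the distance from $t_l$ to the set formed by the other nodes, the endpoints of the cells, $0$ and $1$. Call a node \emph{lone} if it is the only node of some cell, and \emph{free} otherwise.

Normalize $\lambda$ on $\cH$, and condition on $e$ and on all nodes but $t_l$. Then $t_l$ has density proportional to $R_l^2$. Its range is $(0,1)$ if the other nodes meet every cell, in which case $t_l$ is free. Otherwise its range is the missed cell, and $t_l$ is lone. Let $0<\tau<1$. In the free case (A4) gives $\int_0^1R_l^2\ge1$ and bounds the density by $16k^2$. So the events $R_l(t_l)<\tau$ and $d_l<\tau$ have conditional probabilities at most $\tau^2$ and $Ck^3\tau$. In the lone case, $d_l<\tau\delta$ has conditional probability at most $Ck^2\tau$. Take $\tau=k^{-C}$ with $C$ large, and let $\cG$ be the set where none of these events occurs for any node. Then $\lambda(\cG)\ge\Lambda/2$.

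Fix a configuration in $\cG$ and let $\omega$ be the monic polynomial whose zeros are the free nodes. At a free node, $4^k\omega'(t_l)^2\ge R_l(t_l)\ge\tau$. The partial fraction expansion of $1/\omega$ therefore gives
\begin{equation}\label{eq:free}
4^k\omega(y)^2\ge\tau^3/k^2\quad\text{if $y$ is at distance at least $\tau$ from all free nodes.}
\end{equation}
This is trivial if there are no free nodes, and it applies at each lone node.

Every node is at distance at least $\tau(\alpha+\delta)$ from $0$ and $1$. Lone nodes in $B_i$ and $B_{i'}$ are at distance at least $|x_i-x_{i'}|-2(1-\tau)\delta$. This is at least $\tau|x_i-x_{i'}|$, and at least $\frac12|x_i-x_{i'}|$ if $|i-i'|\ge2$. Multiplying these bounds for a lone node, and using $d_l^2R_l(t_l)\ge\tau^3$ for a free node, we obtain
\begin{equation}\label{eq:stiff}
d_l^2R_l(t_l)\ge S:=k^{-C}4^{-j}(\alpha+\delta)\beta\qquad\text{for all }l .
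\end{equation}

\paragraph{Step 2: the mass stays near the nodes.}
Let $\eta=\kappa^{-2}$. Let $F$ be the event that the configuration is in $\cG$, that $w_l\ge\eta$ for all $l$, and that $w_zP(z)\le\eta^4S$. On $F$, let $\mu$ have the same moments as $\mu_z$. Then $\int P\,d\mu\le\eta^4S$ and $\int R_l\,d\mu\ge w_lR_l(t_l)$.

The intervals $I_l=(t_l-\eta d_l,t_l+\eta d_l)$ are disjoint, and $I_l\subseteq B_i$ if $t_l\in B_i$. On $I_l$ we have $R_l\le(1+\eta)^kR_l(t_l)$, and off $I_l$ we have $R_l\le P/(\eta d_l)^2$. By \eqref{eq:stiff},
\[
w_l\le(1+\eta)^k\mu(I_l)+\eta^2,\qquad\text{so}\qquad\mu(I_l)\ge(1-\eta)^{k+1}w_l .
\]
Since $(k+1)n\eta\le\frac14$, it follows that $D^-(\mu_z)\ge\frac34D(\sigma)>0$ on $F$. Also $\int(1-t)\,d\mu_z\ge\eta\tau(\alpha+\delta)$ on $F$.

\paragraph{Step 3: integration.}
For each $z$, Lemma~\ref{lem:coord} gives $p\ge\P_z[F]$ and
\[
(k+1)_{n+1}\,\ell=\E_z\Big[D^-(\mu_z)\int(1-t)\,d\mu_z\Big]\ge\tfrac34\eta\tau(\alpha+\delta)\,\E_z[D(\sigma)1_F].
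\]
Given the configuration, the event that all $w_l\ge\eta$ has probability at least $\frac12$. By Harris's inequality (A5), the expectation of $D(\sigma)$ restricted to this event is at least $W/2$. Now average over $z\in[0,1]$. The factor $P(z)$ and the condition on $w_z$ contribute
\[
\int_0^1P(z)\big(1-e^{-\eta^4S/P(z)}\big)\,dz\ge\tfrac12\int_0^1\min\{P(z),\eta^4S\}\,dz\ge c\,\eta^4S/k^2 .
\]
Here we used $\max P\ge1$ and Markov's polynomial inequality, by which $P\ge\frac12$ on an interval of length $1/(4k^2)$. Together with $Z^-\ge\ell$, this proves \eqref{eq:low}. \qed

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}

Let $a_*=a_i$, where $i$ attains the minimum defining $\beta$. For a configuration in $\cH$, choose one node in each cell and remove the corresponding $j$ factors from $P$ to get $P^\flat$. The node chosen in $B_i$ is within $2\delta$ of $a_*$, and the node chosen in another cell $B_{i'}$ is within $2|x_i-x_{i'}|$. Thus, using \eqref{eq:up},
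\begin{equation}\label{eq:beta}
P(a_*)\le64^j\beta P^\flat(a_*)\le8^k\beta\quad\text{on }\cH,\qquad p\le8^k\beta\Lambda\le8^k\delta^2 .
\end{equation}
On $\cH$ we have $W\ge\prod n_i!\ge n!H$. Since $(k+1)_n=n!\binom{k+n}n$, \eqref{eq:low} and \eqref{eq:beta} give
\begin{equation}\label{eq:master}
\ell\ge\frac{\kappa^{-C}16^{-k}}{\binom{k+n}n}(\alpha+\delta)^2\,pH\ge\frac{\kappa^{-C}128^{-k}}{\binom{k+n}n}\,p^2H .
\end{equation}

The upper bounds in (b) are Theorem~\ref{thm:affine}, applied to $\pm\Phi$. For the lower bounds we may assume $p>0$. If $\alpha>0$ and $g(\mu)\le\e$, then the cells have total mass at most $\e/\alpha$. With the function $\phi(\e)\le4\e$ of (A3), this gives
\begin{equation}\label{eq:r}
r(\e)\le H(\e/\alpha)^n\phi(\e)^k .
\end{equation}
For $\gamma>G$, combine \eqref{eq:master}, \eqref{eq:r} and \eqref{eq:markov} with $\eta=1$. We get $c^\kappa\alpha^2p\le(8\gamma)^\kappa\alpha^{-n}$, so $G\ge c\alpha\varrho$. The reflection $t\mapsto1-t$ preserves $\Q$ and gives the bound for $L$.

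For the last inequality we may assume, by reflection, that the cells with $x_i\le\frac12$ hold $n'\ge n/2$ observations. Their union $E$ lies in $(0,\frac34)$. If $g(\mu)\le\e$, then
\[
D(\mu)\le2^nH\mu(E)^{n'}\le2^nH(4\e)^{n'} .
\]
For $G<\gamma<\frac18$, the same argument now gives $c^\kappa p^2\le2^n(8\gamma)^{\kappa/2}$. Hence $G\ge c\varrho^4$, which is also true if $G\ge\frac18$. This proves (b).

If $2j>k$, then $\cH$ is empty and $p=0$. If $2j\le k$, then $\Lambda>0$, and $p>0$ by \eqref{eq:low}. Together with (b), this proves (a). \qed

\subsection{Proof of Lemma \ref{lem:energy}}

For $t=\sin^2(\theta/2)$ and $t'=\sin^2(\theta'/2)$ we have $4|t-t'|=|1-e^{i(\theta-\theta')}|\,|1-e^{i(\theta+\theta')}|$. For $0<\rho<1$ we have $|1-e^{i\varphi}|\le\rho^{-1/2}|1-\rho e^{i\varphi}|$. Therefore
\begin{equation}\label{eq:kernel}
\log(4|t-t'|)\le-\log\rho-2\sum_{m\ge1}\frac{\rho^m}m\cos m\theta\cos m\theta' .
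\end{equation}
Take $\rho=e^{-1/k}$ and sum over ordered pairs of distinct nodes. The missing diagonal terms are
\[
2\sum_m\frac{\rho^m}m\cos^2m\theta_l=-\log(1-\rho)-\log|1-\rho e^{2i\theta_l}|\le\log\frac{Ck}{\sin\theta_l}.
\]
Thus $\Delta^2\le C^kk^{k/2}2^{-k^2/2}e^{-2\cE}/\prod_l\sin\theta_l$. Multiply by \eqref{eq:had} and use \eqref{eq:norm} to get $e^{2\cE}J\le C^k/\prod_l\sin\theta_l$. Since $\int_0^1dt/\sin\theta=\pi/2$, the first assertion follows.

Lift $E$ to a symmetric subset of the circle, on which $\nu$ becomes the uniform measure. Let $f=\sum_{m\le N}f_m\cos m\theta$ be the Fej\'er mean of order $N$ of the indicator of its $u$-neighbourhood. Then
\[
0\le f\le1,\qquad f\ge1_E-\frac C{Nu},\qquad f_0\le\nu(E)+Cbu,\qquad\sum_{m\geq1} f_m^2\le2 .
\]
Sum $f$ over the nodes and use $\sum_{m\le N}c_m^2\le CN\cE$. This gives
\[
\zeta(E)\le2+k\nu(E)+Ckbu+\frac{Ck}{Nu}+C\sqrt{N\cE}.
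\]
Take $u=(bN)^{-1/2}$, and repeat for the complement of $E$, to obtain \eqref{eq:disc}.

Finally, sum \eqref{eq:kernel} with $\rho=e^{-1/N}$ over the zeros of $P^\flat$. We get
\[
\log P^\flat\le k/N+2\sum_m\frac{\rho^m}m(2|c_m|+2b+2),
\]
and the Cauchy--Schwarz inequality gives \eqref{eq:sup}. \qed

\subsection{Proof of Proposition \ref{prop:dense}}

We may assume $2j\le k$, so that $j\asymp k\asymp\kappa$ and $k\delta\le C$. We work under $\P_0$. There $e$ is determined by $0\notin e$, and the nodes have density at most $C^k$, proportional to $\Delta(t)^4\prod_l\prod_{y\in e\cup\{0\}}(t_l-y)^2$.

We have $W\le2^\kappa\prod n_i!$. Also \eqref{eq:shift} with $\xi=\sum n_i\delta_{x_i}$ gives
\begin{equation}\label{eq:Zplus}
\widetilde Z^+\ge\prod_i(n_i/e)^{n_i}=(n/e)^nH .
\end{equation}
So we can fix $A\ge1$ such that $e^{-Ak}W\le e^{-k}\widetilde Z^+$ for every configuration. Since $\P_0[\cH]\le C^k(k\delta)^j$, there is $c_0>0$ such that $k\delta<c_0$ implies $\P_0[\cH]\le e^{-Ak}$. In that case both assertions follow from \eqref{eq:up}. Assume from now on that $k\delta\ge c_0$.

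\paragraph{Step 1: movable cells.}
Let $\omega(y)=\prod_l(y-t_l)$ and $I_i=(a_i-4\eta\delta,a_i]$, where $\eta<\frac12$ and $K$ are constants to be chosen. Call $i$ \emph{movable} if
\begin{itemize}
\item $i$ is even, $j/8\le i\le7j/8$, and $n_i+\zeta_i\le K$;
\item $I_i$ contains no node; and
\item $\omega'(y)/\omega(y)\le Kk$ for some $y\in(a_i-4\eta\delta,a_i-3\eta\delta)$.
\end{itemize}
The $I_i$ are disjoint and have total length at most $2\eta$. The probability that more than $j/8$ of them contain a node is at most $C^k2^s(2\eta)^{j/8}$. Choose $\eta$ to make this at most $e^{-Ak}$. At most $\kappa/K$ indices have $n_i+\zeta_i>K$. By Boole's identity (A5), the third condition fails for at most $1/(K\eta\delta)$ of the indices that satisfy the second. Let $\cH'$ be the set of configurations in $\cH$ with at least $j/8$ movable indices. For large $K$ we conclude that $\P_0[\cH\setminus\cH']\le e^{-Ak}$.

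\paragraph{Step 2: emptying cells.}
Let $0<u\le1$ and $h_0=u\eta\delta$. The constants below do not depend on $u$. For $t\in\cH'$ and a set $S$ of movable indices, define $T_St$ as follows. For each $i\in S$, move the largest node of $B_i$ by the increasing affine bijection from $B_i$ onto $(a_i-h_0,a_i)$. Move the other nodes of $B_i$ by the increasing affine bijection onto $(a_i-3\eta\delta,a_i-2\eta\delta)$.

The intervals $I_i\cup B_i$ with $i$ even are disjoint. Hence the empty cells of $T_St$ are exactly those indexed by $S$, and $(S,t)$ can be recovered from $T_St$. The Jacobian of $T_S$ is at least $(cu)^{|S|}$.

We claim that $T_S$ multiplies the density by at least $c^{|S|}$. The moved nodes stay at distance at least $c$ from $0$ and $1$, so it suffices to consider $\Delta$. First let $S=\{i\}$. Distances between moved nodes are multiplied by at least $\eta/2$. Let $\omega_i$ be the product of the factors of $\omega$ that belong to nodes outside $B_i$. On $I_i\cup B_i$ the function $\omega_i'/\omega_i$ is decreasing. At the point $y$ of the third condition it is at most $Kk+K/(3\eta\delta)\le Ck$. A node moves by at most $4\delta$ and stays to the right of $y$, so its move lowers $\log|\omega_i|$ by at most $Ck\delta\le C$. This proves the claim for one cell.

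For several cells, consider two moves $t_1\to t_1'$ and $t_2\to t_2'$ from different cells, with $t_1'<t_1<t_2'<t_2$. Then
\[
(t_2'-t_1')(t_2-t_1)-(t_2-t_1')(t_2'-t_1)=(t_1-t_1')(t_2-t_2')\ge0 .
\]
Hence $\Delta(T_St)/\Delta(t)\ge\prod_{i\in S}\big(\Delta(T_{\{i\}}t)/\Delta(t)\big)$, and the claim follows.

Changing variables, we obtain for every measurable $F\ge0$
\begin{equation}\label{eq:transport}
\E_0[F(t)]\ge\E_0\Big[1_{\cH'}\sum_{S}(cu)^{|S|}F(T_St)\Big],
\end{equation}
where $S$ ranges over the sets of movable indices. With $F=1$ and $u=1$ this gives $1\ge(1+c)^{j/8}\,\P_0[\cH']$. So $p\le\P_0[\cH]\le e^{-ck}$.

\paragraph{Step 3: refilling the cells.}
Consider $\mu_0$ with nodes $T_St$. For $i\in S$, let $y_i$ be its node in $(a_i-h_0,a_i)$, and let $v_i$ be the minimum of $1$ and the weight of that node. The measure
\[
\mu':=\mu_0+\sum_{i\in S}\frac{v_i}2\big(\delta_{y_i-h_0}-2\delta_{y_i}+\delta_{y_i+h_0}\big)
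\]
is nonnegative. It gives mass at least $v_i/2$ to $B_i$ for $i\in S$, and it keeps the weights of all unmoved nodes. Since $n_i+\zeta_i\le K$ for $i\in S$, the expectation of $D(\mu')$ over the weights is at least $c^{|S|}W(t)$.

Let $f\ge0$ on $[0,1]$ be a polynomial of degree at most $k$. By $\delta\asymp1/k$ and the Bernstein inequality (A4),
\[
\int f\,d(\mu'-\mu_0)\le h_0^2\sum_{i\in S}\sup_{I_i\cup B_i}|f''|
\le h_0^2\int_c^{1-c}\Big(\frac{|f''|}\delta+|f'''|\Big)\le C_1u^2k\int_0^1f .
\]
Let $\xi$ be $C_1u^2k$ times Lebesgue measure. By (A1), $\mu_0+\xi$ has the same moments as $\mu'$ plus some nonnegative measure. Hence $D^+(\mu_0+\xi)\ge D(\mu')$.

Apply \eqref{eq:shift}, and then \eqref{eq:transport} with $F(t)=\E_0[D^+(\mu_0+\xi)\mid t]$. This gives
\[
\widetilde Z^+\ge e^{-C_1u^2k}(1+cu)^{j/8}\,\E_0[W1_{\cH'}] .
\]
For a small fixed $u$, the factor in front is at least $e^{ck}$. By \eqref{eq:up} and the choice of $A$, we conclude that $\widetilde Z^-\le\E_0[W]\le(e^{-ck}+e^{-k})\widetilde Z^+$. \qed

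\subsection{Proof of Theorem \ref{thm:main}(c)}

Along a subsequence on which $p=0$ or $\kappa$ is bounded, \eqref{eq:beta} gives $\varrho\to0$, and so $U-L\to1$. Passing to subsequences, we may therefore assume that $p>0$, that $\kappa\to\infty$, and that $\varrho$, $k/\kappa$ and $j/\kappa$ converge. We shall prove two implications:
\begin{align}
\lim\varrho=1&\ \Longrightarrow\ \E_\Q\big[D^+1_{\{|q_1-q^*|>\e\}}\big]=o(Z^-)\quad\text{for every }\e>0,\label{eq:imp1}\\
\lim\varrho<1&\ \Longrightarrow\ Z^-\le e^{-c\kappa}Z^+\quad\text{eventually}.\label{eq:imp2}
\end{align}

These suffice. Every admissible prior has $\E_\pi[D]\ge Z^-$, so the conclusion of \eqref{eq:imp1} makes all posterior laws of $q_1$ concentrate at $q^*$, uniformly in the prior. Suppose instead that the conclusion of \eqref{eq:imp2} holds, and let $\theta=e^{-c/2}$. Choose an interval $I=[y,y+1/\kappa]\subseteq[0,1]$ with $\E_\Q[D^+1_{\{q_1\in I\}}]\ge Z^+/\kappa$. The map $\mu\mapsto\theta\mu+(1-\theta)\delta_1$ multiplies volumes in the moment space by $\theta^k$ and likelihoods by $\theta^n$. Hence $r(\theta(1-y))\ge\theta^\kappa Z^+/\kappa$. By \eqref{eq:gap} and $\ell\le Z^-$, we get $1-U\le\theta(1-y)+o(1)$. By reflection $L\le\theta y+o(1)$, so $U-L\ge1-\theta-o(1)$.

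\paragraph{Case 1: $\lim j/\kappa>0$.}
Here $k\asymp\kappa$. Proposition~\ref{prop:dense} gives both $\lim\varrho<1$ and the conclusion of \eqref{eq:imp2}.

\paragraph{Case 2: $k=o(\kappa)$.}
Now $\binom{k+n}n=e^{o(n)}$ and $q^*=\bar x+o(1)$. By \eqref{eq:master} and \eqref{eq:Zplus},
\[
e^{-o(n)}p^2H\le Z^-\le pH,\qquad Z^+\ge e^{-o(n)}H .
\]
This proves \eqref{eq:imp2}. Let $d$ be the total variation distance between the probability vectors $(n_1/n,\dots,n_j/n,0)$ and $(\mu(B_1),\dots,\mu(B_j),1-\sum_i\mu(B_i))$. Then $|q_1-\bar x|\le\delta+d$, and Pinsker's inequality gives $D(\mu)\le He^{-2nd^2}$. Therefore
\begin{equation}\label{eq:pinsker}
\E_\Q\big[D^+1_{\{|q_1-\bar x|>\delta+\e\}}\big]\le p^{-2}e^{-2n\e^2+o(n)}Z^-,
\end{equation}
which proves \eqref{eq:imp1}.

\paragraph{Case 3: $n=O(k)$ and $j=o(k)$.}
Let $\cT=\{\cE\le k(k/j)^{1/4}\}$. By Lemma~\ref{lem:energy} and $P\le4^k$, both $\lambda(\cT^c)$ and $\P_z[\cT^c]$ are eventually below $e^{-Ak}$ for every fixed $A$. Use \eqref{eq:disc} with $N=\lceil\sqrt{jk}\rceil$, and use \eqref{eq:sup} with $N=\lceil k/j\rceil$ in \eqref{eq:beta}. Uniformly on $\cT$, we find
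\begin{gather}
\sum_i|\zeta_i-k\nu(B_i)|=o(k),\qquad\sup_{I\text{ an interval}}|\zeta(I)-k\nu(I)|=o(k),\label{eq:T1}\\
P(a_*)\le e^{o(k)}\beta\quad\text{on }\cT\cap\cH .\label{eq:T2}
\end{gather}
For reals $u_i,v_i\ge1$, with $d_i=\lceil|u_i-v_i|\rceil$ and $d=\sum d_i$, we have
\[
\prod_i\frac{(u_i)_{n_i}}{(v_i)_{n_i}}\le\prod_i\binom{d_i+n_i}{n_i}\le\binom{d+n}n .
\]
Put $W_*=\prod_i(k\nu(B_i)+1)_{n_i}$. It follows that whenever $u_i\ge1$ and $|u_i-\zeta_i|\le4$,
\begin{equation}\label{eq:Wstar}
\prod_i(u_i)_{n_i}=e^{o(k)}W_*\ \text{ on }\cT,\qquad\prod_i(u_i)_{n_i}\le C^kW_*\ \text{ everywhere}.
\end{equation}

Sum \eqref{eq:shift} over the $2^j$ measures $\xi=\sum_{i\in S}n_i\delta_{x_i}$, where $S\subseteq\{1,\dots,j\}$. This gives
\[
2^j\widetilde Z^+\ge\E_0\prod_i\big[(\zeta_i)_{n_i}+(n_i/e)^{n_i}\big]\ge\E_0\prod_i\frac{(\zeta_i+1)_{n_i}}{e(n_i+1)} .
\]
Since $\prod(n_i+1)\le(1+n/j)^j=e^{o(k)}$, we obtain $\widetilde Z^+\ge e^{-o(k)}W_*$. Next, Proposition~\ref{prop:evidence}, \eqref{eq:T2}, \eqref{eq:Wstar} and $(\alpha+\delta)^2\ge\beta\ge\beta\Lambda$ give
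\[
e^{-o(k)}(\beta\Lambda)^2\le p\le e^{o(k)}\beta\Lambda+e^{-k},\qquad
\widetilde Z^-\le\big(e^{o(k)}\beta\Lambda+e^{-k}\big)W_* .
\]
If $\lim\varrho<1$, then $\beta\Lambda\le e^{-ck}$, and \eqref{eq:imp2} follows.

If $\varrho\to1$, then $\beta$ and $\Lambda$ are both $e^{-o(k)}$. Hence $\lambda(\cG\cap\cT)\ge e^{-o(k)}$, and \eqref{eq:low} gives $\widetilde Z^-\ge e^{-o(k)}W_*$. To prove \eqref{eq:imp1}, it is enough, by reflection, to show that
\begin{equation}\label{eq:tail}
\E_0\Big[D^+(\mu_0)\exp\Big(\frac\e2\int(t-q^*-\e)\,d\mu_0\Big)1_\cT\Big]+\E_0[D^+(\mu_0)1_{\cT^c}]\le e^{-ck}W_*
\end{equation}
whenever $q^*+\e\le1$, with $c$ depending on $\e$. Indeed, the left side is at least $(k+1)_n\,\E_\Q[D^+1_{\{q_1>q^*+\e\}}]$.

Fix the configuration. List all atoms of $\mu_0$ in increasing order as $y_l$, with weights $w_l$ of shapes $\gamma_l\in\{1,2\}$. Let $O_l=(y_{l-1},y_{l+1})$, where a missing neighbour is replaced by $\pm\infty$. Let $\mu$ have the same moments as $\mu_0$. By (A2), the monotone coupling of $\mu_0$ and $\mu$ sends the mass at $y_l$ into $O_l$. Thus $\mu(B_i)=\sum_lw_{il}$, where $\sum_iw_{il}\le w_l$, and $w_{il}=0$ unless $O_l$ meets $B_i$. For each $i$, at most $\zeta_i/2+2$ of the $O_l$ meet $B_i$. The multinomial theorem gives
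\[
D^+(\mu_0)\le\prod_in_i!\sum_{(n_{il})}\prod_l\frac{w_l^{N_l}}{N_l!},\qquad N_l:=\sum_in_{il}.
\]
The sum is over arrays of nonnegative integers with $\sum_ln_{il}=n_i$, and with $n_{il}=0$ unless $O_l$ meets $B_i$.

For $|v_l|\le\frac12$,
\[
\E\Big[\frac{w_l^{N_l}}{N_l!}e^{v_lw_l}\Big]=\frac{(\gamma_l)_{N_l}}{N_l!}(1-v_l)^{-\gamma_l-N_l}\le e^{(\gamma_l+N_l)(v_l+v_l^2)}\prod_i(n_{il}+1).
\]
Since $\sum_m(m+1)x^m=(1-x)^{-2}$, we also have
\[
\prod_in_i!\sum_{(n_{il})}\prod_{i,l}(n_{il}+1)\le\prod_i(\zeta_i+4)_{n_i}.
\]
Taking $v_l=0$ bounds the second term of \eqref{eq:tail} by $C^kW_*\P_0[\cT^c]$.

On $\cT$ take $v_l=\frac\e2(y_l-q^*-\e)$. By \eqref{eq:T1}, $\sum\gamma_ly_l=k/2+o(k)$, and all the sets $O_l\cap[0,1]$ have length $o(1)$. Since $\delta\to0$, also $\sum N_ly_l=n\bar x+o(k)$ for every array. As $\sum(\gamma_l+N_l)=\kappa$, we get
\[
\sum_l(\gamma_l+N_l)(v_l+v_l^2)\le-\kappa\e^2/2+\kappa\e^2/4+o(k).
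\]
By \eqref{eq:Wstar}, the first term of \eqref{eq:tail} is at most $e^{-\kappa\e^2/4+o(k)}W_*$. This proves \eqref{eq:tail} and the theorem. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Since $J\le C^k$, a union bound gives $\Lambda\le C^k(k\delta)^j$. By \eqref{eq:beta} and $(k/j)^j\le e^k$, we get $p\le C^k(j\delta)^{j+2}$. Theorem~\ref{thm:affine} now gives (a).

For (b), constants may depend on the $x_i$ and $n_i$. Let $\delta_0$ be a quarter of the least distance between two of the points $0,x_1,\dots,x_j,1$. We first prove
\begin{equation}\label{eq:poly}
k^{-C}\delta^{j+2}\le\ell\le p\le k^C\delta^{j+2}.
\end{equation}

For each $e$ with $s\ge j$, the marginal density of $(t_1,\dots,t_j)$ under $\P_{a_1}$ is a nonnegative polynomial of integral at most $1$. Its degree in each variable is at most $2k$, so it is bounded by $(16k^2)^j$ by (A4). It is divisible by $(t_1-a_1)^2$. Two applications of Markov's polynomial inequality therefore bound it by $k^C\delta^2$ on $\prod B_i$. A union bound over the choices of $j$ nodes and \eqref{eq:up} give the upper bound in \eqref{eq:poly}.

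For the lower bound, by \eqref{eq:low} and $\beta\ge c\delta^2$ it suffices to show that $\Lambda\ge k^{-C}\delta^j$. Put $k_0=k-2j$. If $k_0\le1$, this is immediate from \eqref{eq:J} with $s=j$. Otherwise let $\lambda_0$, $J_0$ and $P_0$ refer to dimension $k_0$, and fix $y\in\prod B_i$. By (A3), $V_{k_0}/V_k\ge4^{2jk_0}$, so \eqref{eq:J} gives
\[
J(y,t)\ge k^{-C}J_0(t)\prod_iP_0(y_i)^2 .
\]
Repeat the argument leading to \eqref{eq:free} for the normalization of $\lambda_0$ on all configurations. Every node is now free, and the points $y_i$ replace the endpoints of the cells. We find that with probability at least $\frac12$, $P_0(y_i)\ge k^{-C}$ for all $i$. The mass of $\lambda_0$ is at least $1/(4k)$. Integrating over $t$ and $y$ proves $\Lambda\ge k^{-C}\delta^j$, and hence \eqref{eq:poly}.

The function $\phi$ of (A3) is concave and nondecreasing, and $\e\le\phi(\e)\le4\e$ on $[0,1]$. Use \eqref{eq:markov} with $\eta=1/\kappa$, together with \eqref{eq:r}, and let $\gamma\downarrow G$. This gives
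\[
\ell\le Ck\,G^{n+1}\phi(G)^k\le Ck\,\phi(G)^\kappa .
\]
In particular $G>0$. Put $w=G/\kappa$ and $\hat\mu=\sum(n_i/n)\delta_{x_i}$. The measures $w\hat\mu+(1-w)\mu$ with $g(\mu)\le G-2w$ have $g\le G-w$. So \eqref{eq:gap} and (A3) give
\[
\ell\ge w\,r(G-w)\ge w^{n+1}H(1-w)^k\,\frac{\phi(G-2w)^k}{4k}\ge k^{-C}\phi(G)^\kappa .
\]
Thus $\phi(1-U)$ satisfies the asserted bounds, and by reflection so does $\phi(L)$. If $U\ge\frac12$, then $4U(1-U)=\phi(1-U)$. If $U<\frac12$, then $\phi(L)\le4U(1-U)\le\phi(1-U)$. The same argument applies to $4L(1-L)$. The last assertion follows because $U\to1$ and $L\to0$ by (a). \qed

\subsection{Proof of Theorem \ref{thm:mesh}}

Part (a) is Theorem~\ref{thm:main}(a). By the rest of that theorem, it remains to estimate $p$ when $\chi>2$. Since $p$ does not depend on the multiplicities, take all $n_i=1$. Proposition~\ref{prop:dense} gives $p\le e^{-ck}$. Also
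\[
\prod_{i'\ne i}|x_i-x_{i'}|=\frac{(i-1)!\,(j-i)!}{j^{j-1}}\ge(2e)^{-j}.
\]
So \eqref{eq:low} and \eqref{eq:beta} give $c^k\Lambda\le p\le8^k\Lambda$.

\paragraph{The range $2<\chi<\pi$.}
Let $E$ be an interval of fixed small length $\eta$ centred at $\frac12$. On $\cH$ we have $\zeta(E)\ge2\eta j-4=(2\eta/\chi+o(1))k$. On the other hand $\nu(E)/\eta\to2/\pi<2/\chi$ as $\eta\to0$. Hence $\zeta(E)-k\nu(E)\ge ck$ on $\cH$. By \eqref{eq:disc} with a large fixed $N$, this forces $\cE\ge ck^2$. Lemma~\ref{lem:energy} then gives $\Lambda\le e^{-ck^2}$.

For the reverse bound take $s=\lfloor k/2\rfloor\ge j$. Divide each cell into $\lceil s/j\rceil$ equal parts, which gives at most $2s$ parts in all. Choose $s$ of them, including at least one from each cell, and place one node in the middle half of each. In increasing order the nodes satisfy $|t_l-t_{l'}|\ge|l-l'|/(4s)$, so $\Delta\ge e^{-Ck^2}$. The volume of this set and the remaining factors in \eqref{eq:J} are at least $e^{-Ck\log k}$. Hence $\Lambda\ge e^{-Ck^2}$.

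\paragraph{The range $\chi>\pi$.}
Take $s=\lfloor k/2\rfloor$ and
\[
\theta_l=\frac{(2l-1)\pi}{2s},\qquad t_l^0=\sin^2\frac{\theta_l}2,\qquad b_l=\frac{\sin\theta_l}s .
\]
The $t_l^0$ are the zeros of a Chebyshev polynomial. They satisfy $\Delta(t^0)^2\ge(s4^{1-s})^s$ and $\prod t_l^0=\prod(1-t_l^0)=2^{1-2s}$. They divide $[0,1]$ into gaps of length at most $\pi/(2s)$, and
\[
|t_l^0-t_{l'}^0|=\sin\frac{\theta_l+\theta_{l'}}2\,\sin\frac{|\theta_l-\theta_{l'}|}2\ge\tfrac12(b_l+b_{l'})|l-l'| .
\]
Let $t$ be uniform on the box $|t_l-t_l^0|\le\eta b_l$, whose volume is at least $(c/s)^s$. For a small fixed $\eta\le\frac18$, all gaps are eventually shorter than $h$, so the box lies in $\cH$. On the box, $t_l\ge t_l^0/2$ and $1-t_l\ge(1-t_l^0)/2$.

Write $t_l-t_{l'}=(t_l^0-t_{l'}^0)(1+X_{ll'})$. Then $X_{ll'}$ has mean zero and $|X_{ll'}|\le2\eta/|l-l'|$. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, we get $\E\log\Delta(t)\ge\log\Delta(t^0)-Cs$. Jensen's inequality, the $s!$ orderings of the box, and \eqref{eq:norm} now give
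\[
\Lambda\ge c^k\,\frac{s!\,s^{-s}\,s^{2s}\,2^{-4s^2}}{k^k\,2^{-k^2}}\ge c^k .
\]
Thus $\log(1/p)\asymp k$. \qed

\section{Appendix}\label{sec:app}

The following classical facts were used.

\paragraph{(A1)} The \emph{moment cone} in $\R^{k+1}$ consists of the moments of orders $0,\dots,k$ of finite nonnegative measures on $[0,1]$. A vector belongs to it if and only if the associated functional is nonnegative on the polynomials of degree at most $k$ that are nonnegative on $[0,1]$. The \emph{index} of an atomic measure counts interior atoms as $1$ and atoms at the endpoints as $\frac12$. A nonzero point of the cone is on its boundary if and only if it has a representing measure of index at most $k/2$, and its representing measure is then unique \cite[Ch.~II]{KS}.

\paragraph{(A2)} (Chebyshev--Markov--Stieltjes inequalities \cite[Ch.~III]{KS}.) Let $\mu_0$ have index $(k+1)/2$, and let $\mu$ have the same moments of orders $0,\dots,k$. At every atom $y$ of $\mu_0$,
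\[
\mu_0([0,y))\le\mu([0,y))\le\mu([0,y])\le\mu_0([0,y]).
\]

\paragraph{(A3)} We have $V_k=\prod_{i=1}^k\mathrm B(i,i)$ \cite{KSh}, where the beta function satisfies $\mathrm B(i,i)\le4^{1-i}$ and $\mathrm B(i,i)\asymp4^{-i}i^{-1/2}$. Under $\Q$, the moment $q_1$ has the $\mathrm{Beta}(k,k)$ law \cite{CKS}. Hence $\Q[1-q_1\le\e]$ is the probability that a $\mathrm{Binomial}(2k-1,\e)$ variable is at least $k$. Put $\phi(\e)=4\e(1-\e)$ for $\e\le\frac12$, and $\phi(\e)=1$ for $\e\ge\frac12$. The $k$th binomial term and Chernoff's bound give
\[
\phi(\e)^k/(4k)\le\Q[1-q_1\le\e]\le\phi(\e)^k .
\]

\paragraph{(A4)} (See \cite{DL}.) Let $f$ be a polynomial of degree $d$. If $f$ is monic, then $\int_0^1|f|\ge4^{-d}$. The monic Chebyshev polynomial of $[0,1]$ of degree $d$ is bounded there by $2\cdot4^{-d}$. On an interval $I$, Markov's inequality states that $\sup_I|f'|\le2d^2|I|^{-1}\sup_I|f|$. It implies $\sup_I|f|\le4d^2|I|^{-1}\int_I|f|$ for $d\ge1$. For $0<a<\frac12$, Bernstein's inequality in $L^1$ gives $\int_a^{1-a}|f^{(m)}|\le C(a,m)\,d^m\int_0^1|f|$.

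\paragraph{(A5)} Boole's identity states that for real $t_1,\dots,t_s$ and $v>0$, the set $\{y\in\R\mid\sum_l1/(y-t_l)>v\}$ has length $s/v$. Harris's inequality states that nondecreasing square-integrable functions of independent real random variables are nonnegatively correlated.

\end{document}
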